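# Asymptotic stability of magnetized stellar winds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetized wind of a slowly rotating star is nonlinearly and exponentially stable as a solution of the three-dimensional ideal magnetohydrodynamic equations. The wind crosses the slow, Alfvén and fast surfaces inside a spherical shell. No symmetry is imposed on the perturbation or on the data at the base, and the magnetic field and the mass flux may be large. The structural assumption is that the Alfvén speed does not increase outward, which is automatic for polytropic exponents $5/4\le\gamma<3/2$. For the equatorial model of Weber and Davis this assumption is not needed. There we give an explicit stability criterion at finite rotation rate, and we also treat slow rotators with prescribed base density.

*Keywords:* ideal magnetohydrodynamics; Weber–Davis wind; Alfvén surface; transonic flow; nonlinear stability.

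*2020 Mathematics Subject Classification:* 35B35, 35L50, 35Q35, 76H05, 76W05, 85A30.

## 1 Introduction

This article concerns the steady wind through which a rotating magnetized star loses mass and angular momentum. Parker [13] showed that a hot corona expands in a flow that passes smoothly from subsonic to supersonic speed. Weber and Davis [21] added rotation and a magnetic field. The flow must then cross three critical surfaces, where its speed equals the slow, the Alfvén and the fast wave speed. This wind and its extension away from the equator by Sakurai [17] are the standard models of magnetic braking. Their stability has been supported by computation, but we know of no proof, even for the linearized equatorial model.

There are two obstacles. The quadratic energy conserved by small perturbations is indefinite once the flow exceeds the cusp speed, which is smaller than both the sound speed and the Alfvén speed. Moreover, the radial coefficient matrix is singular on the critical surfaces, so radial derivatives cannot be recovered from the equations.

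**Mathematical formulation.** Let $\mathcal D=\{x\in\mathbb R^3: r_0<|x|<r_1\}$, $r=|x|$, $e_r=x/r$ and $\Gamma_i=\{r=r_i\}$. In a frame rotating with constant angular velocity $\Omega$, the density $\rho$, velocity $w$, magnetic field $B$ and entropy $S$ satisfy

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho w)=0,\qquad \partial_t(\rho S)+\operatorname{div}(\rho Sw)=0,\\
&\partial_t(\rho w)+\operatorname{div}(\rho w\otimes w-B\otimes B)+\nabla\bigl(p+\tfrac12|B|^2\bigr)=\rho g,\\
&\partial_tB=\operatorname{curl}(w\times B),\qquad \operatorname{div}B=0.
\end{aligned}\tag{1.1}
$$

Here $p=e^S\rho^\gamma$ with $1\le\gamma<3/2$, and $g=-Gr^{-2}e_r-2\Omega\times w-\Omega\times(\Omega\times x)$ with $G>0$. The sound speed is $c=(\gamma p/\rho)^{1/2}$, and we write $W=(p,w,B,S)$. At the base we prescribe the mass flux, the magnetic flux and the entropy, and the field lines are tied to the star:

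$$
\rho w_r=\mu,\qquad B_r=\beta,\qquad S=S_0,\qquad w\times B=0\qquad\text{on }\Gamma_0. \tag{1.2}
$$

The data $\mu,\beta,S_0$ are smooth functions on $\Gamma_0$. Nothing is prescribed on $\Gamma_1$.

For $\Omega=0$, Parker's wind with a radial field is a stationary solution $\bar W$:

$$
\bar w=\bar u(r)e_r,\qquad r^2\bar\rho\bar u=Q>0,\qquad \bar B=b(r)e_r,\qquad b=\Phi/r^2,\qquad \bar S=\text{const}. \tag{1.3}
$$

The flux $\Phi>0$ is arbitrary. The speed $\bar u$ equals $\bar c$ at exactly one radius $r_s$, and equals the Alfvén speed $\bar a=b/\sqrt{\bar\rho}$ at exactly one radius $r_A$. We suppose that both lie in the shell:

$$
r_0<\min\{r_s,r_A\},\qquad \max\{r_s,r_A\}<r_1. \tag{1.4}
$$

Initial data in $H^m$ are called *compatible* if the time derivatives computed from the equations satisfy the differentiated boundary conditions up to order $m-1$.

**Theorem 1.1 (three-dimensional winds).** *Assume (1.4) and*

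$$
\bar a'(r)\le0\quad\text{on }[r_0,r_1]. \tag{1.5}
$$

*For each integer $m\ge4$ there are $\varepsilon_0,C,\nu>0$ such that the following holds whenever*

$$
\varepsilon:=|\Omega|+\|(\mu-Qr_0^{-2},\ \beta-\Phi r_0^{-2},\ S_0-\bar S)\|_{C^{m+4}(\Gamma_0)}\le\varepsilon_0 .
$$

(i) *Problem (1.1)–(1.2) has a stationary solution $W_*$ with $\|W_*-\bar W\|_{H^{m+3}}\le C\varepsilon$. It is the only one in a fixed $C^1$-neighborhood of $\bar W$.*

(ii) *Every compatible $W^0$ with $\operatorname{div}B^0=0$ and $\|W^0-W_*\|_{H^m}\le\varepsilon_0$ generates a unique global solution $W\in\bigcap_{k\le m}C^k([0,\infty);H^{m-k}(\mathcal D))$, and*

$$
\|W(t)-W_*\|_{H^m}\le Ce^{-\nu t}\|W^0-W_*\|_{H^m}. \tag{1.6}
$$

By Lemma 2.1, condition (1.5) holds for every base radius if $\gamma\ge5/4$. For smaller $\gamma$ it holds whenever the base Mach number satisfies $\bar u^2/\bar c^2\ge(10-8\gamma)/5$.

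For the next statement take $\Omega=|\Omega|e_3$ and $k=e_3\times x$. The axial torque exerted on the wind is

$$
\mathcal T(t)=\int_{\Gamma_0}k\cdot\bigl(\rho w_r(w+\Omega\times x)-B_rB\bigr)\,dS .
$$

**Corollary 1.2.** *Let $W$ be as in Theorem 1.1 (ii).*

(i) *$\mathcal T(t)$ converges exponentially to $\mathcal T_*=\frac23\dot M|\Omega|r_A^2+O(\varepsilon^2)$, where $\dot M=4\pi Q$.*

(ii) *Let $y(t,x)\in\Gamma_0$ be the foot of the field line through $x$, and let $\chi:\Gamma_0\to\{\pm1\}$ be measurable. Then $(p,w,\chi(y)B,S)$ is a weak solution of (1.1), and $y(t,\cdot)$ converges uniformly and exponentially to the foot map of $B_*$.*

Part (i) is the Weber–Davis braking law. If $\chi$ changes sign across a tilted great circle, part (ii) describes an oblique split monopole whose current sheet converges to a corotating one. The perturbations allowed there are those for which only the sign of $B$ jumps across the sheet.

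We next consider the equatorial model of [21] on the interval $(r_0,r_1)$. Now $p=K\rho^\gamma$ with $1<\gamma<3/2$, $(u,v)$ are the radial and azimuthal velocities in the inertial frame, and $B$ is the azimuthal field. With $b=\Phi/r^2$ and $j=r^{-1}\partial_r(rB)$, the equations are

$$
\begin{aligned}
&\partial_t\rho+r^{-2}\partial_r(r^2\rho u)=0,\\
&\partial_tu+u\partial_ru+\rho^{-1}(\partial_rp+Bj)-v^2/r+G/r^2=0,\\
&\partial_tv+u\partial_rv+uv/r-bj/\rho=0,\\
&\partial_tB+r^{-1}\partial_r\bigl(r(uB-bv)\bigr)=0 .
\end{aligned}\tag{1.7}
$$

At $r=r_0$ we impose one of the following, with $\Omega\in\mathbb R$:

$$
uB=b(v-\Omega r_0),\qquad r_0^2\rho u=Q, \tag{1.8}
$$

$$
uB=b(v-\Omega r_0),\qquad \rho=\rho_0. \tag{1.9}
$$

The characteristic speeds are $u\pm c_-$ and $u\pm c_+$, where $c_-^2\le c_+^2$ are the roots $\lambda$ of $\rho\lambda^2-(\rho c^2+b^2+B^2)\lambda+c^2b^2=0$. We fix $m\ge4$ and call a stationary solution *exponentially stable* if all compatible data close to it in $H^m$ generate global solutions satisfying (1.6).

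**Theorem 1.3 (equatorial winds with prescribed mass flux).** *Let $(\rho,u,v,B)$ be a smooth stationary solution of (1.7), (1.8) with $\rho,u>0$. Suppose that $u-c_-$ and $u-c_+$ each vanish exactly once, at interior points $r_-<r_+$, and pass there from negative to positive values. Suppose also that on $[r_0,r_+]$ we have $n:=ru'/u>0$ and*

$$
\frac{r\,|v'-v/r|}{2\sqrt n\,u}+\frac{r^2j^2}{2\rho u^2}\left(\frac1{n^2}+\frac{b^2+B^2/n}{(\gamma-1)(n+2)\rho c^2}\right)<1. \tag{1.10}
$$

*Then this solution is exponentially stable. For all nearby values of $\Omega$ there is a nearby stationary solution, which is also exponentially stable.*

The left side of (1.10) vanishes for Parker's wind. Hence the theorem covers slow rotators for every base radius satisfying (1.4), provided $r_s\ne r_A$. The criterion itself contains no unspecified small constant.

**Theorem 1.4 (equatorial winds with prescribed density).** *Let Parker's wind satisfy (1.4) and $\bar a>\bar c$ on $[r_0,r_s]$, and put $\rho_0=\bar\rho(r_0)$. For all small $|\Omega|$, problem (1.7), (1.9) has an exponentially stable stationary solution close to Parker's wind.*

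These theorems leave some cases open. We do not treat rotation so fast that (1.10) fails, or three-dimensional perturbations when (1.5) fails. The outer radius is arbitrary, but the constants, including $\varepsilon_0$, depend on it.

**Literature review.** For winds without a magnetic field, linear stability was discussed by Parker [14], Jockers [8] and Velli [20], and more recently by Keto [10] and Shivamoggi [19]. Velli showed that the base condition matters: subsonic breezes with fixed pressure are unstable.

For magnetized winds, the steady theory is due to Weber and Davis [21], Mestel [11] and Sakurai [17]. Heinemann and Olbert [7] followed linear Alfvén waves through the Alfvén point. Keppens and Goedbloed [9] obtained equatorial and axisymmetric winds by numerical time marching, with (1.9) in the first case and a prescribed mass flux in the second. Crossing a critical speed is not harmless in general: Goedbloed, Beliën, van der Holst and Keppens [6] found that it can destabilize rotating plasmas with closed magnetic surfaces.

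Two recent theorems are closest to ours. Ohnawa and Suzuki [12] proved the nonlinear stability of smooth transonic flows for the quasi-one-dimensional barotropic Euler equations, extending the work of Rauch, Xie and Xin [16] on transonic shocks. Their system has two unknowns and one sonic point. Yang [22] deduced Sobolev stability from a strict Lyapunov inequality for constant states of multidimensional quasilinear systems. His proof requires an elliptic spatial operator or an invertible normal coefficient matrix, and neither is available here.

**Main ideas of the proof.** In place of the conserved energy we use the relative energy (see C. Dafermos [3]), which is positive at every flow speed. The expansion of the wind dissipates it. The only term of doubtful sign belongs to the radial field perturbation, and (1.5) is exactly the condition that this term be nonnegative. Although the gas flows in through the base, the conditions (1.2) make the flux of relative energy point into the star. After a weight is inserted, the linearized system is symmetric positive in the sense of Friedrichs [5].

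Time derivatives and rotations commute with the linearized problem. A radial derivative produces an extra term, which has a good sign on the kernel of the radial matrix because each wave speed is crossed from below. The remaining components are determined by the equation. This use of the differentiated equation at a degenerate speed follows the red-shift estimate of M. Dafermos and Rodnianski [4] and the sonic-point estimate of [12].

With prescribed density, the relative energy flows in through the base. We repair this by coupling it with the conserved acoustic energy. Such a coupling is used in [12]; we need the conserved energy with the opposite sign. The polarity reversal in Corollary 1.2 (ii) is due to Bogovalov [2].

**Organization of the article.** Section 2 establishes the properties of Parker's wind. Section 3 proves a stability theorem for symmetric systems with interior characteristic spheres. Section 4 applies it to (1.1), and Sections 5 and 6 apply it to (1.7).

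**Notation.** $c_0$ and $C$ are positive constants that may change from line to line. A prime means $\partial_r$. The subscripts $r$ and $\perp$ denote radial and tangential components. We write $\|\cdot\|$, $\|\cdot\|_m$ and $\|\cdot\|_{\Gamma_0}$ for the norms of $L^2(\mathcal D)$, $H^m(\mathcal D)$ and $L^2(\Gamma_0)$.

## 2 Construction of the radial wind

Existence is classical, but we need a bound on $n=ru'/u$. Bars are omitted in this section. Since $B$ is curl free, (1.3) solves (1.1) with $\Omega=0$ if and only if

$$
(u^2-c^2)\,n=2c^2-G/r. \tag{2.1}
$$

With $z=u^2/c^2$, conservation of mass gives

$$
\frac{r(c^2)'}{c^2}=-(\gamma-1)(n+2),\qquad \frac{r(a^2)'}{a^2}=n-2,\qquad \frac{rz'}{z}=2n+(\gamma-1)(n+2). \tag{2.2}
$$

Thus (1.5) means $n\le2$.

**Lemma 2.1.** *Given $r_s>0$ and $\rho(r_s)>0$, there is a smooth solution on $(0,\infty)$ with $u^2=c^2=G/(2r_s)$ at $r_s$ and $n>0$ everywhere. It satisfies $n<2$ wherever $z>(10-8\gamma)/5$. The functions $u-c$ and $u-a$ each vanish exactly once, passing from negative to positive values.*

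*Proof.* Normalize $r=u=c=\rho=1$ at the sonic point, so that $G=2$. With $\xi=\log r$ and $\eta=\log u$, Bernoulli's law reads

$$
H(\xi,\eta):=\tfrac12e^{2\eta}+\int_0^{-\eta-2\xi}e^{(\gamma-1)\tau}d\tau-2e^{-\xi}+\tfrac32=0 .
$$

The origin is a critical point of $H$. The null directions $(1,n)$ of its Hessian solve

$$
(\gamma+1)n^2+4(\gamma-1)n+4\gamma-6=0 .
$$

This polynomial is negative at $0$ and positive at $2$. By the Morse lemma, a smooth branch of $\{H=0\}$ passes through the origin with slope in $(0,2)$.

Differentiating (2.1) and using (2.2), we find on this branch

$$
(z-1)\,rn'=(n+2)\bigl(1-(\gamma-1)(n+2)\bigr)-zn(2n+1). \tag{2.3}
$$

As long as $n>0$, $z$ increases, so $z-1$ has the sign of $r-r_s$. If $n$ first reached a given level from above as we move away from $r_s$, the left side of (2.3) would be nonpositive there. At $n=0$ the right side is $6-4\gamma>0$, so $n$ stays positive. Likewise, $n$ cannot first reach $2$ from below at a point where the right side, which is then $20-16\gamma-10z$, is negative.

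The branch is global, because $\partial_\eta H=u^2-c^2\neq0$ for $r\ne r_s$ and $H\to\infty$ as $|\eta|\to\infty$, locally uniformly in $\xi$. Finally, $u^2/a^2=Qur^2/\Phi^2$ increases from $0$ to $\infty$. ∎

## 3 General problem with characteristic spheres

In this section $\mathcal D$ is either the shell $(d=3)$ or the interval $(r_0,r_1)$ $(d=1)$. We study

$$
A^0(x,U,\theta)\partial_tU+\sum_{i=1}^dA^i(x,U,\theta)\partial_iU+F(x,U,\theta)=0\ \text{ in }\mathcal D,\qquad U\in N(x)\ \text{ on }\Gamma_0. \tag{3.1}
$$

Here $\theta=\theta(x)$ is a given smooth vector function, and $N(x)$ is a linear subspace depending smoothly on $x$. The coefficients are smooth near $(U,\theta)=0$. The matrices $A^0,\dots,A^d$ are symmetric, $A^0>0$, and $F(x,0,0)=0$.

Let $L=\bar A^0\partial_t+\sum\bar A^i\partial_i+\bar M$ be the linearization at $(U,\theta)=0$, and put

$$
A=\sum_i\frac{x_i}{r}\bar A^i,\qquad R=\bar M+\bar M^\top-\sum_i\partial_i\bar A^i .
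$$

These are the radial flux and the dissipation in the identity

$$
2V\cdot LV=\partial_t(V\cdot\bar A^0V)+\sum_i\partial_i(V\cdot\bar A^iV)+V\cdot RV .
$$

**Assumption 3.1.**

1. $R>0$ on $\overline{\mathcal D}$.
2. $A>0$ on $\Gamma_1$. On $\Gamma_0$, $A$ is invertible and negative definite on $N$, and $\dim N$ is the number of its negative eigenvalues.
3. $\xi\cdot A'\xi\ge0$ whenever $A\xi=0$.
4. If $d=3$, there are constant matrices $K_i$ such that the operators $Z_i=(e_i\times x)\cdot\nabla+K_i$ commute with $L$ and preserve the boundary condition.

**Remark 3.2.** Suppose that a symmetric system for $W$ is rewritten by a smooth invertible substitution $W=\Psi(x,U,\theta)$ and multiplied by $(\partial_U\Psi)^\top$. The system remains symmetric, and the forms $\bar A^0$, $A$, $R$ are composed with $\partial_U\Psi(x,0,0)$. Conditions 1–3 can therefore be checked in any variables.

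Suppose also that, along a ray, $A=T^\top\Lambda T$ with $T$ smooth and invertible and $\Lambda$ smooth and diagonal. Then $\xi\cdot A'\xi=T\xi\cdot\Lambda'T\xi$ on $\ker A$. So condition 3 holds if each entry of $\Lambda$ passes from negative to positive values at its zeros.

**Theorem 3.3.** *Let Assumption 3.1 hold and let $m\ge4$. There are $\delta_0,C,\nu>0$ such that, if $\|\theta\|_{C^{m+3}}\le\delta_0$, then (3.1) has a stationary solution with $\|U_*\|_{m+3}\le C\|\theta\|_{C^{m+3}}$. It is unique in a fixed $C^1$-neighborhood of $0$. Compatible data with $\|U^0-U_*\|_m\le\delta_0$ generate unique global solutions, and*

$$
\|U(t)-U_*\|_m\le Ce^{-\nu t}\|U^0-U_*\|_m .
$$

The theorem follows from local solvability and an a priori estimate. Set

$$
\mathfrak X^m(T)=\bigcap_{k\le m}C^k([0,T];H^{m-k}),\qquad [U(t)]_m=\sum_{k\le m}\|\partial_t^kU(t)\|_{m-k}.
$$

**Lemma 3.4** ([18, Appendix A, Theorem A2]; see also [15] and [1, Chapter 11]). *Let $m\ge4$, let Assumption 3.1 (2) hold, and let $\theta(t,x)$ be smooth and uniformly small, with bounded derivatives. There is $\delta_\sharp>0$ such that compatible data with $\|U^0\|_m\le\delta_\sharp$ generate a unique solution of (3.1) in $\mathfrak X^m(T)$ for some $T>0$. The solution continues as long as $\|U(t)\|_m\le\delta_\sharp$.*

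This is the standard result for symmetric systems with a noncharacteristic boundary and linear, maximal dissipative boundary conditions.

For the a priori estimate, let $M(x,U,\theta)$ be a smooth matrix with $M(x,0,0)=\bar M$. We allow $\theta$ and a source $f$ to depend on $(t,x)$, and consider

$$
\tilde LU:=A^0\partial_tU+\sum_iA^i\partial_iU+MU=f,\qquad U\in N\ \text{ on }\Gamma_0, \tag{3.2}
$$

with all coefficients evaluated at $(x,U,\theta)$.

**Proposition 3.5.** *Let Assumption 3.1 hold, let $m\ge4$, and let $U\in\mathfrak X^m(T)$ solve (3.2). Put*

$$
\varphi=\|f\|_{C^m([0,T]\times\overline{\mathcal D})},\qquad \delta=\sup_{t\le T}[U(t)]_m+\|\theta\|_{C^m([0,T]\times\overline{\mathcal D})}+\varphi .
$$

*There are $\delta_1,C,\nu>0$, independent of $T$, such that $\delta\le\delta_1$ implies*

$$
[U(t)]_m\le C\bigl(e^{-\nu t}[U(0)]_m+\varphi\bigr). \tag{3.3}
$$

*Proof of Theorem 3.3.* Write $F=F(x,0,\theta)+MU$. If two solutions $U,\hat U$ of (3.1) and $\theta$ are $O(\delta)$ in $C^1$, then $V=U-\hat U$ satisfies $|\tilde LV|\le C\delta|V|$. For small $\delta$, Lemma 3.6 below gives

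$$
\|V(t)\|\le Ce^{-\nu(t-t_0)}\|V(t_0)\|. \tag{3.4}
$$

This proves the uniqueness of small stationary solutions.

For existence, replace $\theta(x)$ by $\kappa(t)\theta(x)$, where $\kappa$ is smooth, vanishes near $t=0$, and equals $1$ for $t\ge1$. The datum $U^0=0$ is compatible. Apply Lemma 3.4 and Proposition 3.5 at order $m+3$, with $f=-F(x,0,\kappa\theta)$. A continuity argument gives a global solution with $[U(t)]_{m+3}\le C\|\theta\|_{C^{m+3}}$.

For $t\ge1$ the equation is autonomous, so (3.4) yields $\|U(t+\tau)-U(t)\|\le Ce^{-\nu t}$ for all $\tau\ge0$. Hence $U(t)$ converges in $L^2$, and by interpolation in $H^{m+2}$, to some $U_*\in H^{m+3}$ with the stated bound. By the equation, $\partial_tU$ also converges, and its limit must be zero. Thus $U_*$ is stationary.

Finally, if $U$ solves (3.1), then $V=U-U_*$ solves

$$
A^0(x,U_*+V,\theta)\partial_tV+\sum_iA^i(x,U_*+V,\theta)\partial_iV+\hat MV=0,
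$$

where the mean value theorem defines $\hat M$ through

$$
\hat MV=F(x,U_*+V,\theta)-F(x,U_*,\theta)+\sum_i\bigl(A^i(x,U_*+V,\theta)-A^i(x,U_*,\theta)\bigr)\partial_iU_* .
$$

This has the form (3.2), with the same $L$, with $f=0$, and with the parameter $(\theta,U_*,\nabla U_*)$. That parameter is small in $C^m$, since $H^{m+3}\subset C^{m+1}$. The equation gives $[V(0)]_m\le C\|V(0)\|_m$. Lemma 3.4, (3.3) and a continuity argument now give global existence and decay. ∎

### 3.1 Basic estimates

Set $E[V]=\int_{\mathcal D}V\cdot A^0V\,dx$. This subsection and the next use only that $U$ and $\theta$ are $O(\delta)$ in $C^1$. Integration by parts gives

$$
\frac d{dt}E[V]+\int_{\Gamma_1}V\cdot\tilde AV-\int_{\Gamma_0}V\cdot\tilde AV+\int_{\mathcal D}V\cdot\tilde RV=2\int_{\mathcal D}V\cdot\tilde LV, \tag{3.5}
$$

where $\tilde A=A+O(\delta)$ and $\tilde R=R+O(\delta)$. The integral over $\Gamma_1$ is nonnegative for small $\delta$.

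**Lemma 3.6.** *If $\delta$ is small and $V\in N$ on $\Gamma_0$, then*

$$
\frac d{dt}E[V]+c_0\|V\|^2+c_0\|V\|_{\Gamma_0}^2\le C\|\tilde LV\|^2 .
$$

*Proof.* The strict inequalities in Assumption 3.1 (1), (2) persist for $\tilde R$ and $\tilde A$. Apply them in (3.5) and use Young's inequality. ∎

### 3.2 Estimates on the radial derivatives

**Lemma 3.7.** *If $\delta$ is small and $1\le k\le m$, then every $V$ satisfies*

$$
\frac d{dt}E[V]+c_0\|V\|^2\le C\bigl(\|\tilde LV+kA'V\|^2+\|AV\|^2+\|V\|_{\Gamma_0}^2\bigr).
$$

*Proof.* By Assumption 3.1 (1), (3), the form $R+2kA'$ is positive on $\ker A$. Compactness of the set of pairs $(x,\xi)$ with $x\in\overline{\mathcal D}$ and $|\xi|=1$ then gives

$$
\xi\cdot(R+2kA')\xi\ge c_0|\xi|^2-C|A\xi|^2 .
$$

Add $2k\int V\cdot A'V$ to both sides of (3.5), and use this bound and Young's inequality. ∎

### 3.3 Completion of the a priori estimate

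*Proof of Proposition 3.5.* Let $Y$ denote a product of $|Y|$ operators from $\{\partial_t,Z_1,Z_2,Z_3\}$. If $d=1$, only $\partial_t$ occurs. These products commute with $L$ and $\partial_r$, and $YU\in N$ on $\Gamma_0$. Define

$$
X_k^2=\sum_{|Y|\le m-k}\|\partial_r^kYU\|^2,\qquad E_k=\sum_{|Y|\le m-k}E[\partial_r^kYU],\qquad X_\Gamma^2=\sum_{|Y|\le m}\|YU\|_{\Gamma_0}^2 .
$$

Then $E_k$ is equivalent to $X_k^2$, and $\sum_{k\le m}X_k^2$ is equivalent to $[U]_m^2$. For derivatives of top order, the energy identities are justified as usual by Friedrichs mollifiers, the boundary being noncharacteristic [15].

We use one elementary fact. Consider a product of derivatives of $U$, each of order at most $m$, with total order at most $m+1$. All factors but one have order at most $\lfloor(m+1)/2\rfloor\le m-2$, so they are $O(\delta)$ in $L^\infty$.

Let $V=\partial_r^kYU$ with $k+|Y|\le m$. The coefficients of $\tilde L-L$ vanish at $(U,\theta)=0$. Hence

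$$
\|\partial_r^kY(\tilde L-L)U-(\tilde L-L)V\|\le C\delta[U]_m .
$$

Write $L=\bar A^0\partial_t+A\partial_r+\sum T^iZ_i+T^0$ with smooth matrices $T^i$. The Leibniz rule gives

$$
\partial_r^kYLU=\partial_r^kL(YU)=LV+kA'V+\cdots,
$$

where the omitted terms contain only $\partial_r^lY_1U$ with $l<k$ and $l+|Y_1|\le m$. Therefore

$$
\|\tilde LV+kA'V\|\le C\Bigl(\sum_{l<k}X_l+\delta[U]_m+\varphi\Bigr). \tag{3.6}
$$

For $k\ge1$, apply $\partial_r^{k-1}Y$ to $LU=f-(\tilde L-L)U$. This shows that $\|AV\|$ is also bounded by the right side of (3.6).

Near $\Gamma_0$ the matrix $\tilde A$ is invertible, so (3.2) expresses $\partial_rU$ through $f$, $U$, $\partial_tU$ and $Z_iU$. Applying $\partial_r^{k-1}Y$ produces only derivatives of $U$ with fewer than $k$ radial differentiations. Induction on $k$ and the product bound give

$$
\|V\|_{\Gamma_0}\le C(X_\Gamma+\varphi).
$$

Lemmas 3.6 and 3.7 now yield

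$$
\begin{aligned}
\tfrac d{dt}E_0+c_0X_0^2+c_0X_\Gamma^2&\le C(\delta^2[U]_m^2+\varphi^2),\\
\tfrac d{dt}E_k+c_0X_k^2&\le C\Bigl(\sum_{l<k}X_l^2+X_\Gamma^2+\delta^2[U]_m^2+\varphi^2\Bigr)\qquad(1\le k\le m).
\end{aligned}
$$

Put $\mathcal E=\sum_k\sigma^kE_k$. First choose $\sigma>0$ so small that the terms $X_l^2$ and $X_\Gamma^2$ on the right are absorbed. Then choose $\delta_1$ small. We obtain $\frac d{dt}\mathcal E+2\nu\mathcal E\le C\varphi^2$ for some $\nu>0$, and (3.3) follows. ∎

## 4 Three-dimensional problem

With $D_t=\partial_t+w\cdot\nabla$, we solve the symmetric system

$$
\begin{aligned}
&(\gamma p)^{-1}D_tp+\operatorname{div}w=0,\\
&\rho D_tw+\nabla p+B\times\operatorname{curl}B=\rho g,\\
&D_tB-B\cdot\nabla w+B\operatorname{div}w=0,\\
&D_tS=0 .
\end{aligned}\tag{4.1}
$$

For $C^1$ functions, (1.1) is equivalent to (4.1) together with $\operatorname{div}B=0$.

### 4.1 Basic estimates

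We linearize (4.1) at $\bar W$ with $\Omega=0$, and omit bars on scalar coefficients. Denote the perturbation of $(p,w,B,S)$ by $(\rho c^2\phi,\psi,h,s)$, and put $\bar D=\partial_t+u\partial_r$. Since $\operatorname{curl}\bar B=0$, we obtain

$$
\begin{aligned}
&\bar D\phi+\rho^{-1}\operatorname{div}(\rho\psi)=0,\\
&\rho\bigl(\bar D\psi+\psi\cdot\nabla\bar w+\nabla(c^2\phi)\bigr)+\bar B\times\operatorname{curl}h+\gamma^{-1}s\nabla p=0,\\
&\bar Dh-h\cdot\nabla\bar w+h\operatorname{div}\bar w-\operatorname{curl}(\psi\times\bar B)=0,\\
&\bar Ds=0 .
\end{aligned}\tag{4.2}
$$

Multiply the first three equations by $2\rho c^2\phi$, $2\psi$ and $2h$. The coupling terms form a divergence, because

$$
\psi\cdot(\bar B\times\operatorname{curl}h)-h\cdot\operatorname{curl}(\psi\times\bar B)=\operatorname{div}\bigl(h\times(\psi\times\bar B)\bigr).
$$

The matrix $\nabla\bar w$ has eigenvalue $nu/r$ in the radial direction and $u/r$ in the tangential directions. Using (2.2), we get

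$$
\partial_t\mathsf E+\operatorname{div}\bigl(\bar w\,\mathsf E+2\rho c^2\phi\psi+2h\times(\psi\times\bar B)\bigr)+\mathsf R+2\gamma^{-1}p's\psi_r=0, \tag{4.3}
$$

where $\mathsf E=\rho c^2\phi^2+\rho|\psi|^2+|h|^2$ and

$$
\mathsf R=\frac ur\Bigl[(\gamma-1)(n+2)\rho c^2\phi^2+2n\rho\psi_r^2+2\rho|\psi_\perp|^2+(2-n)h_r^2+n|h_\perp|^2\Bigr]. \tag{4.4}
$$

The relation $\operatorname{div}h=0$ has not been used. The radial component of the flux in (4.3) is

$$
\mathsf F=u\mathsf E+2\rho c^2\phi\psi_r-2b\,h_\perp\cdot\psi_\perp . \tag{4.5}
$$

**Lemma 4.1.** *Assume (1.4) and (1.5). Multiply the first three equations of (4.1) by $e^{-\ell r}$ and the last by $\Lambda\rho e^{-r}$. For suitable constants $\ell,\Lambda>0$, the resulting symmetric system with the linearization of (1.2) satisfies conditions 1–3 of Assumption 3.1.*

*Proof.* The radial flux of the weighted system is $e^{-\ell r}\mathsf F+\Lambda e^{-r}\rho us^2$. Its dissipation is

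$$
e^{-\ell r}\bigl(\mathsf R+\ell\mathsf F+2\gamma^{-1}p's\psi_r\bigr)+\Lambda e^{-r}\rho us^2 .
$$

Since $0<n\le2$, we have

$$
\mathsf R\ge c_0(|\psi|^2+|h_\perp|^2),\qquad \mathsf F\ge c_0(\phi^2+h_r^2)-C(|\psi|^2+|h_\perp|^2).
$$

Thus $\mathsf R+\ell\mathsf F$ is positive definite in $(\phi,\psi,h)$ for small $\ell$. A large $\Lambda$ then absorbs the term $s\psi_r$. This proves condition 1.

In the variables $y_\pm=\sqrt{\rho/2}\,(c\phi\pm\psi_r)$ and $z_\pm=(\sqrt\rho\,\psi_\perp\mp h_\perp)/\sqrt2$, the flux is diagonal:

$$
\mathsf F=(u+c)y_+^2+(u-c)y_-^2+(u+a)|z_+|^2+(u-a)|z_-|^2+uh_r^2 .
$$

Condition 3 follows from Lemma 2.1 and Remark 3.2. By (1.4), the full flux is positive definite on $\Gamma_1$. On $\Gamma_0$ it is nondegenerate, with exactly three negative directions.

The linearization of (1.2) is

$$
s=0,\qquad h_r=0,\qquad \psi_r=-u\phi,\qquad \psi_\perp=(u/b)h_\perp .
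$$

These relations define a space of dimension three, on which

$$
\mathsf F=-\rho u(c^2-u^2)\phi^2-u\Bigl(1-\frac{u^2}{a^2}\Bigr)|h_\perp|^2 .
$$

This form is negative definite by (1.4), which proves condition 2. ∎

### 4.2 Proof of the stability theorem

*Proof of Theorem 1.1.* The conditions (1.2) are equivalent to $\rho w=(\mu/\beta)B$, $B_r=\beta$ and $S=S_0$. Extend

$$
\eta=(\eta_1,\eta_2,\eta_3)=(\mu/\beta-Q/\Phi,\ \beta-\Phi r_0^{-2},\ S_0-\bar S)
$$

to $\mathcal D$ as a function constant along rays. Introduce the unknown

$$
U=(U_1,U_2,U_3,U_4)=\bigl(p-\bar p,\ \ \rho w-(Q/\Phi+\eta_1)B,\ \ B-\bar B-\eta_2e_r,\ \ S-\bar S-\eta_3\bigr).
$$

This substitution is smooth and invertible. It turns (1.2) into the linear condition $U_2=0$, $e_r\cdot U_3=0$, $U_4=0$, which does not depend on $\eta$.

The weighted system takes the form (3.1) with $\theta=(\Omega,\eta,\nabla\eta)$, and $\|\theta\|_{C^{m+3}}\le C\varepsilon$. Conditions 1–3 hold by Lemma 4.1 and Remark 3.2. At $\theta=0$ the problem is invariant under rotations, with $U_1,U_4$ scalars and $U_2,U_3$ vectors. The generators of this action give condition 4. Theorem 3.3 therefore proves both assertions for (4.1).

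It remains to check the constraint. The third equation of (4.1) reads

$$
\partial_tB-\operatorname{curl}(w\times B)+w\operatorname{div}B=0 .
$$

Hence $q=\operatorname{div}B$ satisfies $\partial_tq+\operatorname{div}(wq)=0$. On $\Gamma_0$ we have $\partial_tB_r=0$. We also have $e_r\cdot\operatorname{curl}(w\times B)=0$ there, since this quantity involves only tangential derivatives of $w\times B$. So $w_rq=0$, that is, $q=0$ on $\Gamma_0$.

Because $w_r\ge c_0$ in $\mathcal D$, every backward trajectory reaches $\Gamma_0$ or the initial time. Thus $q\equiv0$. For $W_*$ every backward trajectory reaches $\Gamma_0$, and the same conclusion holds. ∎

*Proof of Corollary 1.2.* (i) Exponential convergence follows from (1.6). For the stationary solution, $w\times B$ is curl free, so it is a gradient in the shell. Its potential is constant on $\Gamma_0$ and along streamlines. Hence $w\times B=0$ throughout $\mathcal D$.

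The stationary momentum equation gives

$$
\operatorname{div}\Bigl(\rho w\,k\cdot(w+\Omega\times x)-B\,(k\cdot B)+\bigl(p+\tfrac12|B|^2\bigr)k\Bigr)=0 .
$$

We may therefore compute $\mathcal T_*$ on the sphere $r=r_A$. Since $B=(B_r/w_r)w$, the integrand equals

$$
\rho w_r|\Omega||k|^2+\bigl(\rho w_r-B_r^2/w_r\bigr)\,k\cdot w .
$$

Both factors of the last term vanish for $\bar W$ on this sphere, so that term is $O(\varepsilon^2)$. The first term integrates to $\frac{8\pi}3Qr_A^2|\Omega|+O(\varepsilon^2)$.

(ii) Since $B\in C^2$ and $B_r\ge c_0$, the map $y$ is well defined and of class $C^2$, and $B\cdot\nabla y=0$. By (1.1), the vector fields $D_t$ and $\rho^{-1}B\cdot\nabla$ commute, so $D_ty$ is constant along field lines. It vanishes on $\Gamma_0$, where $\partial_ty=0$ and $w$ is parallel to $B$. Hence $D_ty=0$ everywhere.

For smooth $\chi$, the field $\chi(y)B$ is therefore divergence free and solves the induction equation. By bounded approximation, the same holds in distributions for measurable $\chi$. The other equations are unchanged when $\chi^2=1$. The convergence of $y$ follows from (1.6) and Gronwall's inequality for the field lines. ∎

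## 5 Equatorial problem 1: prescribed mass flux

*Proof of Theorem 1.3.* System (1.7) is symmetrized by $\mathcal S_0=r^2\operatorname{diag}(c^2/\rho,\rho,\rho,1)$. Denote the perturbation of $(\rho,u,v,B)$ by $(\rho\phi,\psi,\zeta,h)$. With $\bar D=\partial_t+u\partial_r$ and $J=r^{-1}\partial_r(rh)$, the linearized equations are

$$
\begin{aligned}
&\bar D\phi+(r^2\rho)^{-1}\partial_r(r^2\rho\psi)=0,\\
&\bar D\psi+u'\psi+\partial_r(c^2\phi)-2v\zeta/r+\rho^{-1}(BJ+jh-Bj\phi)=0,\\
&\bar D\zeta+(v'+v/r)\psi+u\zeta/r-\rho^{-1}b(J-j\phi)=0,\\
&\partial_th+r^{-1}\partial_r\bigl(r(uh+B\psi-b\zeta)\bigr)=0 .
\end{aligned}\tag{5.1}
$$

Multiplication by $2r^2(\rho c^2\phi,\rho\psi,\rho\zeta,h)$ gives $\partial_t(r^2\mathsf E)+\partial_r(r^2\mathsf F)+r^2\mathsf R=0$, where now

$$
\begin{aligned}
\mathsf E&=\rho(c^2\phi^2+\psi^2+\zeta^2)+h^2,\\
\mathsf F&=u\mathsf E+2\rho c^2\phi\psi+2h(B\psi-b\zeta),\\
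\mathsf R&=\frac ur\bigl[(\gamma-1)(n+2)\rho c^2\phi^2+2n\rho\psi^2+2\rho\zeta^2+nh^2\bigr]\\
&\quad+2\rho(v'-v/r)\psi\zeta+2j\psi h+2j\phi(b\zeta-B\psi).
\end{aligned}\tag{5.2}
$$

On $[r_0,r_+]$ put $P=(2\rho u/r)(n\psi^2+\zeta^2)$. Completing the squares in $h$ and $\phi$ leaves

$$
P+2\rho(v'-v/r)\psi\zeta-\frac{rj^2\psi^2}{nu}-\frac{rj^2(b\zeta-B\psi)^2}{(\gamma-1)(n+2)\rho c^2u}. \tag{5.3}
$$

We have

$$
2\rho|\psi\zeta|\le\frac{rP}{2\sqrt n\,u},\qquad \psi^2\le\frac{rP}{2n\rho u},\qquad (b\zeta-B\psi)^2\le\Bigl(b^2+\frac{B^2}n\Bigr)\frac{rP}{2\rho u}.
$$

By (1.10), the expression (5.3) is at least $c_0P$. So $\mathsf R$ is positive definite on $[r_0,r_++\tau]$ for some $\tau>0$.

For $r>r_+$ all characteristic speeds are positive, so $\mathsf F$ is positive definite. Choose a smooth nondecreasing $\kappa(r)$ that vanishes for $r\le r_+$ and has $\kappa'$ large on $[r_++\tau,r_1]$. The symmetrizer $e^{-\kappa}\mathcal S_0$ has dissipation $r^2e^{-\kappa}(\mathsf R+\kappa'\mathsf F)$, which is positive definite. This is condition 1 of Assumption 3.1.

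The flux degenerates only at $r_\pm$. At both points $c_-<c_+$, so the four speeds are distinct nearby and $\mathsf F$ can be diagonalized smoothly. Condition 3 follows from Remark 3.2.

At $r_0$ exactly two speeds are negative and none vanishes. The linearization of (1.8) is $\psi=-u\phi$, $uh=b\zeta-B\psi$. On this plane,

$$
\mathsf F=\frac\rho u\Bigl[u^2(\psi^2+\zeta^2)-c^2\psi^2-\rho^{-1}(b\zeta-B\psi)^2\Bigr]\le\frac\rho u\,(u^2-c_-^2)(\psi^2+\zeta^2),
$$

because the form $c^2\psi^2+\rho^{-1}(b\zeta-B\psi)^2$ has eigenvalues $c_\pm^2$. This proves condition 2.

Finally, mark the given solution and its rotation rate with bars, and set

$$
U=\bigl(\rho-\bar\rho,\ \ r^2\rho u-Q,\ \ B-\bar B,\ \ uB-b(v-\Omega r)\bigr),\qquad \theta=\Omega-\bar\Omega .
$$

The substitution is invertible since $b\ne0$. The given solution corresponds to $U=0$, because $r^2\rho u$ and $r(uB-bv)$ are constant for stationary flows. Condition (1.8) becomes $U_2=U_4=0$. Theorem 3.3 with $d=1$ completes the proof. ∎

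## 6 Equatorial problem 2: prescribed density

*Proof of Theorem 1.4.* We linearize at Parker's wind, where $v=B=j=0$. Then (5.1) splits into an acoustic block for $(\phi,\psi)$ and an Alfvén block for $(\zeta,h)$. Split the forms (5.2) accordingly, with subscripts $s$ and $a$. Both $\mathsf R_s$ and $\mathsf R_a$ are positive definite.

The linearization of (1.9) is $\phi=0$, $uh=b\zeta$. Under these conditions $\mathsf F_a=\rho u^{-1}(u^2-a^2)\zeta^2$ has the required sign at $r_0$, but $\mathsf F_s=\rho u\psi^2$ does not.

*Step 1: the acoustic symmetrizer.* The acoustic block can be written as

$$
\partial_t\phi+u\,\partial_r(\phi+\psi/u)=0,\qquad \partial_t\psi+\partial_r(u\psi+c^2\phi)=0 .
$$

It therefore has the conservation law $\partial_t(r^2\mathsf E_0)+\partial_r(r^2\mathsf F_0)=0$, where

$$
\mathsf E_0=\rho(c^2\phi^2+2u\phi\psi+\psi^2),\qquad \mathsf F_0=2\rho(u\phi+\psi)(u\psi+c^2\phi).
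$$

For functions $\lambda(r)\ge0$ and $\kappa(r)$, consider the energy $r^2e^{-\kappa}(\mathsf E_s-\lambda\mathsf E_0)$. It is positive definite if and only if $\lambda<c/(c+u)$. Its flux is $r^2e^{-\kappa}(\mathsf F_s-\lambda\mathsf F_0)$, and its dissipation is

$$
r^2e^{-\kappa}\bigl(\mathsf R_s+\lambda'\mathsf F_0+\kappa'(\mathsf F_s-\lambda\mathsf F_0)\bigr). \tag{6.1}
$$

When $\phi=0$ we have $\mathsf F_s-\lambda\mathsf F_0=(1-2\lambda)\rho u\psi^2$. So we need $\lambda(r_0)>1/2$, whereas positivity of the energy requires $\lambda(r_s)<1/2$.

Let $\lambda$ be affine on $[r_0,r_s+\tau]$, with $\lambda(r_0)=\frac12+\sigma$ and $\lambda(r_s)=\frac12-\sigma$. Let it decrease smoothly to zero on $[r_s+\tau,r_s+2\tau]$ and vanish afterward. Since $c/(c+u)>1/2$ on $[r_0,r_s)$, we can choose first $\sigma$ and then $\tau$ so small that:

- $\lambda<c/(c+u)$ on $[r_0,r_1]$;
- $\mathsf R_s+\lambda'\mathsf F_0$ is positive definite on $[r_0,r_s+\tau]$;
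- $r_s+4\tau<r_1$, and $a>c$ on $[r_0,r_s+4\tau]$.

For $r>r_s$ both acoustic speeds are positive, so $\mathsf F_s-\lambda\mathsf F_0$ is positive definite. Take $\kappa$ smooth and nondecreasing, zero on $[r_0,r_s]$, with $\kappa'$ large on $[r_s+\tau,r_s+2\tau]$, and equal to a constant $\kappa_1$ for $r\ge r_s+3\tau$. Then (6.1) is positive definite on $[r_0,r_1]$.

*Step 2: the full symmetrizer.* Add the Alfvén energy $r^2e^{-\kappa_1}\mathsf E_a$. This defines a positive symmetrizer $\bar{\mathcal S}(r)$ of the linearized system, equal to $e^{-\kappa_1}\mathcal S_0$ for $r\ge r_s+3\tau$. It satisfies conditions 1 and 2 of Assumption 3.1. Condition 3 holds by Lemma 2.1 and Remark 3.2, since the only zeros of the speeds are the simple eigenvalues $u-c$ at $r_s$ and $u-a$ at $r_A$.

We must extend $\bar{\mathcal S}$ to nearby states. On $[r_0,r_s+4\tau]$ the four speeds are distinct. For states $W=(\rho,u,v,B)$ near Parker's wind, the coefficient matrix of (1.7) therefore has smooth spectral projections $\Pi_i(r,W)$. The matrix

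$$
\mathcal S(r,W)=\sum_{i=1}^4\Pi_i^\top\,\bar{\mathcal S}\,\Pi_i
$$

is a positive symmetrizer. It equals $\bar{\mathcal S}$ at Parker's wind, where the eigenspaces are $\bar{\mathcal S}$-orthogonal. We join it to $e^{-\kappa_1}\mathcal S_0$ by a partition of unity on $[r_s+3\tau,r_s+4\tau]$. This does not change its values at Parker's wind.

*Step 3: conclusion.* Set

$$
U=\bigl(\rho-\bar\rho,\ \ u-\bar u,\ \ B,\ \ uB-b(v-\Omega r)\bigr),\qquad \theta=\Omega .
$$

Condition (1.9) becomes $U_1=U_4=0$, and Theorem 3.3 applies. ∎
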